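\documentclass[preprint,amsmath,amssymb,aps]{revtex4}
\newcommand{\head}[1]{\medskip\noindent\textbf{\emph{#1}}}
\newcommand{\subhead}[1]{\medskip\noindent\emph{#1}}
\newcommand{\thm}[2]{\smallskip\noindent\textbf{Theorem #1.} {\itshape #2}\smallskip}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\title{Nothing left to choose:\\ consistency fixes the nonlinearity of a correlated bang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lou's consistent correlated bang produces nonlinear equations from ``nothing'', but their nonlinear terms are chosen by hand. We give a bang in which consistency determines these terms. For an arbitrary smooth nonlinearity with a nondegenerate three-wave coupling, and any number of components, consistency forces a polynomial normal form of degree at most three. Every such system is mapped to the matrix Darboux system by a gauge transformation and a shift. The systems in which a single wave stays free are classified by solutions of an operator Yang--Baxter equation. All systems with one or two real components are listed. The bang gives integrable nonlocal systems for every finite group of order at least three, among them a scalar three-place equation.
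\end{abstract}
\maketitle

\head{1. Introduction.} In chapter 42 of the \emph{Daodejing}, Laozi lets all things grow step by step out of the Dao. Lou, Li and Tang used this thought to generate discrete integrable systems \cite{LLT}, and Lou asked for a continuous counterpart \cite{Lou}. His partial answer is the consistent correlated bang (CCB). It splits the trivial equation $L\psi=0$, $\psi=0$ into equations $L\psi_i=G_i$ tied together by a finite group. With groups of order two he obtained, among others, the nonlinear Schr\"odinger (NLS), potential Korteweg--de Vries (KdV), potential Kadomtsev--Petviashvili (KP) and sine-Gordon equations.

In that construction the nonlinear term is put in by hand, and the rules accept integrable and non-integrable choices alike. Moreover, the later work known to us on the CCB and on multi-place nonlocal equations uses commuting reflections, with two or four places \cite{Multi,GP,AM}. This raises a question:

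\emph{Is there a bang that itself determines the nonlinear term, makes the equation integrable, and works beyond groups of reflections?}

We construct such a bang and classify what it produces. Its consistency condition is multidimensional consistency \cite{ABS}. The classical Darboux system
\begin{equation}
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}\qquad(i,j,k\ \text{distinct})\label{Dar}
\end{equation}
and its matrix version are known to have this property \cite{Darboux,ZM,Nij}. We prove a converse.

The closest earlier result is due to Petrera and Suris \cite{PS}. They treat lattice maps given by power series in one scalar field with $u_{ij}=u_{ji}$, and their first step singles out \eqref{Dar} among scalar quadratic flows. They let the map vary with the triple of indices, which we do not. On the other hand, we assume no series expansion and no symmetry $u_{ij}=u_{ji}$, and we allow any number of components. Describing multicomponent integrable equations by algebras is an idea of Svinolupov \cite{Svin}.

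\head{2. General CCB.} For a group of order two, the conditions of \cite{Lou} are
\[
\hat gL=L\hat f,\qquad \hat f^2=\hat g^2=1,\qquad \psi_1+\hat f\psi_1=0,\qquad G+\hat gG=0 .
\]
With $\hat f=\hat g=-1$ they hold for every $L$ and every $G$. So they admit any equation, the KdV equation included. We satisfy the zero-sum conditions in this way, by letting each fragment come with its negative, and we leave the selection to the third step below.

(i) \emph{Bang.} Let $L$ be the gradient in $x_1,\dots,x_n$, $n\ge3$. Attach a fragment $u_{ij}(x)\in\R^d$ to each ordered pair $i\ne j$, and replace its trivial equations $\partial_ku_{ij}=0$, $k\neq i,j$, by
\begin{equation}
\partial_ku_{ij}=G(u_{ij};u_{ik},u_{kj}).\label{sys}
\end{equation}
Here $G(w;p,q)$ is any smooth function near the origin, and $G_w,G_p,G_q$ denote its derivatives in the three arguments. The three-wave coupling is the bilinear product
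\[
\xi\eta:=G_{pq}(0;0,0)(\xi,\eta).
\]
We call $G$ \emph{nondegenerate} if some left multiplication and some right multiplication are invertible. For $d=1$ this means $G_{pq}(0;0,0)\neq0$. We call $G$ \emph{pure} if $G(w;0,0)=G(0;p,0)=G(0;0,q)=0$, so that each fragment alone remains free. Purity is assumed only where stated.

(ii) \emph{Correlation.} The same $G$ serves for all triples, so permutations of the indices are symmetries. Also $u_{ji}=\bar u_{ij}$, where the ``charge conjugation'' $\sigma:u\mapsto\bar u$ is any smooth involution fixing $0$, possibly the identity. Accordingly we require
\begin{equation}
G(\bar w;\bar q,\bar p)=d\sigma_w\,G(w;p,q).\label{cor}
\end{equation}

(iii) \emph{Consistency.} We require $\partial_l\partial_ku_{ij}=\partial_k\partial_lu_{ij}$ identically. For $n=3$ this asks that a fourth variable can be added. Put
\[
w=u_{ij},\quad p=u_{ik},\quad q=u_{kj},\quad p'=u_{il},\quad q'=u_{lj},\quad z=u_{kl}.
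\]
The condition is $E=E'$, where
\begin{equation}
E=G_w(w;p,q)\,G(w;p',q')+G_p(w;p,q)\,G(p;p',\bar z)+G_q(w;p,q)\,G(q;z,q'),\label{E}
\end{equation}
and $E'$ is obtained by the exchange $(p,q,z)\leftrightarrow(p',q',\bar z)$, written $k\leftrightarrow l$.

We shall use \emph{Darboux's theorem} \cite{Darboux,BJK}. Consider smooth equations $\partial_ky_\alpha=f_{\alpha k}(x,y)$, $k\in K_\alpha$. Suppose that for all distinct $k,l\in K_\alpha$ the function $f_{\alpha k}$ involves only unknowns $y_\beta$ with $l\in K_\beta$, and that the cross derivatives agree identically. Then smooth data for each $y_\alpha$ on $\{x_k=0,\ k\in K_\alpha\}$ determine a unique local solution. In particular, a consistent system \eqref{sys} has one local solution for each choice of the $u_{ij}$, $i<j$, on the planes $(x_i,x_j)$.

\head{3. Nonlinear systems from CCB.} From now on $G$ is nondegenerate.

\subhead{A. The normal form.} For an algebra $A$ with involution put $A_\pm=\{\xi:\bar\xi=\pm\xi\}$. For a function $f$ on $A$ write $f_{ik}=f(u_{ik})$.

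\thm{1}{If \eqref{sys} is consistent, the coupling makes $\R^d$ an associative algebra $A$ with unit. After a change of the field variable fixing $0$, the bar is linear, $\overline{\xi\eta}=\bar\eta\bar\xi$, and the system is
\begin{equation}
\partial_ku_{ij}=u_{ik}u_{kj}+a_{ik}u_{ij}-u_{ij}a_{jk}+b_{ik}+\bar b_{jk}+Du_{ij}.\label{NF}
\end{equation}
Here $D$ is a derivation of $A$ commuting with the bar, and
\[
a(p)=r(p,p\bar p),\qquad b(p)=b_0+b_1(p),\qquad b_1(p)=s(p,p\bar p),
\]
with a constant $b_0$ and linear maps $r:A\oplus A_+\to A_-$ and $s:A\oplus A_+\to A$. A system of this form is consistent if and only if
\begin{equation}
R_i\,w=w\,R_j,\qquad S_i+\bar S_j+T=0\label{RST}
\end{equation}
identically, where, with $\nabla_k=\partial_k-D$ and $\pi(p)=p+a(p)$,
\begin{align*}
R_i&=\nabla_la_{ik}+a_{ik}a_{il}-(k\leftrightarrow l),\\
S_i&=\nabla_lb_{ik}+a_{ik}b_{il}+u_{ik}b_{kl}-(k\leftrightarrow l),\\
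T&=\pi_{ik}\bar b_{jl}+b_{il}\bar\pi_{jk}-(k\leftrightarrow l).
\end{align*}}

\pf \emph{Step 1: the algebra.} Put $B=G_{pq}$ and $y=\bar z$. Differentiate $E=E'$ once in each of $p',y,q$. Only the second term of $E$ and the third term of $E'$ survive:
\begin{equation}
B(w;p,q)\big(B(p;p',y)(\xi,\zeta),\eta\big)=B(w;p',q')\big(\xi,B(q';y,q)(\zeta,\eta)\big).\label{pent}
\end{equation}
At the origin this is associativity. Let right multiplication by $\eta_0$ be invertible, and solve $e\eta_0=\eta_0$. Then $(\xi e)\eta_0=\xi\eta_0$, so $e$ is a right unit. A left unit exists in the same way, so $A$ has a unit $1$.

\emph{Step 2: flat coordinates.} Define
\[
\varphi_w=B(w;0,0)(\cdot,1),\qquad \theta_p=B(0;p,0)(\cdot,1),\qquad \tilde\theta_q=B(0;0,q)(1,\cdot).
\]
We specialize \eqref{pent} four times.
\begin{itemize}
\item Only $p$ nonzero and $\zeta=\eta=1$: this gives $\theta_p\varphi_p=\mathrm{id}$.
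\item Only $q'$ nonzero and $\xi=\eta=1$: this gives $\tilde\theta_{q'}\varphi_{q'}=\mathrm{id}$. Hence $\tilde\theta=\theta=\varphi^{-1}$.
\item Only $w$ nonzero and $\eta=1$: this gives $B(w;0,0)(\xi,\zeta)=\varphi_w(\xi\zeta)$.
\item $p'=y=q'=0$ and $\zeta=1$: this gives $B(w;p,q)(\varphi_p\xi,\eta)=\varphi_w(\xi\cdot\theta_q\eta)$.
\end{itemize}
Therefore $\theta_wB(w;p,q)(\xi,\eta)=\theta_p\xi\cdot\theta_q\eta$. By its definition, $\theta$ is the differential of
\[
U(p)=G_q(0;p,0)1-G_q(0;0,0)1 .
\]
Take $U$ as the new field variable. Then $B(w;p,q)(\xi,\eta)=\xi\eta$ everywhere.

The mixed derivative of \eqref{cor} is now $d\sigma_q\eta\cdot d\sigma_p\xi=d\sigma_w(\xi\eta)$. With $\eta=1$ this shows that $d\sigma_w$ is independent of $w$. So $\sigma$ is linear and reverses products. We can write
\[
G=pq+P(w,p)+Q(w,q)+X(w),\qquad P(w,0)=0,\qquad Q(w,q)=\overline{P(\bar w,\bar q)},
\]
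with $X(\bar w)=\overline{X(w)}$.

\emph{Step 3: the remaining terms.} Subscripts $1,2$ denote derivatives of $P$ and $Q$ in their two arguments. Differentiating $E=E'$ in $p,q,z$ gives
\begin{equation}
Q_{12}(p,\bar z)(\xi,\bar\zeta)\,\eta+\xi\,P_{12}(q,z)(\eta,\zeta)=0.\label{pqz}
\end{equation}
Taking $\xi=1$ shows that $P_{12}(q,z)(\eta,\zeta)=da_z(\zeta)\,\eta$, where $a(z)=P_1(0,z)1$. Hence $P(w,p)=a(p)w+b_1(p)$ with $a(0)=b_1(0)=0$. Substituting back into \eqref{pqz} gives $\bar a=-a$.

Differentiating in $p,p',z$ gives
\[
P_{22}(w,p)(\xi,\xi'\bar\zeta)=P_{22}(w,p')(\xi',\xi\zeta).
\]
With $\zeta=1$ we see that $P_{22}$ does not depend on $p$. With $\xi'=1$ and $\zeta=\bar\xi$ we get $P_{22}(\xi,\xi)=P_{22}(1,\xi\bar\xi)$. So $a$ and $b_1$ are linear in $(p,p\bar p)$. These pairs span $A\oplus A_+$, so $r$ takes values in $A_-$.

Differentiating in $p,q$, the terms containing $a$ cancel and leave
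\[
dX_p\xi\cdot\eta+\xi\cdot dX_q\eta=dX_w(\xi\eta).
\]
Hence $dX$ is a constant derivation $D$, and it commutes with the bar. Putting $b_0=X(0)/2$ gives \eqref{NF}.

\emph{Step 4: the conditions.} The $\nabla_k$ obey the Leibniz rule. Expand $\nabla_l\nabla_ku_{ij}$ by \eqref{NF}. The terms
\[
p'\bar zq+pzq'+a_{il}pq+a_{ik}p'q'-pq\,a_{jl}-p'q'a_{jk}-a_{ik}wa_{jl}-a_{il}wa_{jk}
\]
are symmetric in $k,l$. The other terms give
\begin{equation}
E-E'=R_iw-wR_j+S_i+\bar S_j+T.\label{cross}
\end{equation}
Since $R,S,T$ do not involve $w$, this vanishes exactly when \eqref{RST} holds. \eop

\subhead{B. Every system is a form of the Darboux system.} Let $V$ be the vector space $A$, and embed $A$ in $\mathrm{End}\,V$ by left multiplication. The derivation then acts on $A$ as $[D,\cdot\,]$. Let $I$ be the left ideal generated by the values of $\pi$, and put
\[
V_1=\{v\in V:Iv=0\},\qquad V_2=\bar I=\mathrm{span}\{\bar\pi(p)v\}.
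\]
The element $\epsilon=d\pi_0(1)$ lies in $I$, and $\epsilon+\bar\epsilon=2$. So $V_1\ne V$ and $V_2\neq0$. Also $V_1\subset V_2$, because $2v=\bar\epsilon v$ for $v\in V_1$.

\thm{2}{For each consistent system \eqref{NF} there is a constant $c\in\mathrm{End}\,V$ such that every solution is locally of the form
\begin{equation}
u_{ij}+c=g_i\beta_{ij}g_j^{-1}+h_i+\check h_j,\qquad h_iV_2=0,\quad \check h_jV\subset V_1 .\label{gauge}
\end{equation}
Here $\beta$ solves the Darboux system \eqref{Dar} in $\mathrm{End}\,V$, and $\partial_kg_i=(a_{ik}+D+\nu_k)g_i$ for $k\ne i$, with functions $\nu_k$ taking values in the centre of $A$.}

\pf \emph{Step 1: three consequences of \eqref{RST}.} By the first identity, $R_i=R_j$ is central and depends on $z$ only. Call it $R$. The part of the second identity that depends on both $u_{ik}$ and $u_{jl}$ gives
\begin{equation}
\pi(p)\,\bar b_1(q)=b_1(p)\,\bar\pi(q)\qquad\text{for all }p,q.\label{iso}
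\end{equation}
Next, \eqref{NF} gives
\[
\nabla_l\pi_{ik}-\nabla_k\pi_{il}=R+\big\{u_{il}\pi_{lk}+a_{il}\pi_{ik}+b_{il}+\bar b_{kl}-(k\leftrightarrow l)\big\}.
\]
Derivatives of $\pi$ lie in $I$. Reducing modulo $I$ and comparing $u_{ik}=p$ with $u_{ik}=0$, we get
\begin{equation}
b_1(p)-[D,\pi(p)]\in I.\label{inI}
\end{equation}

By \eqref{iso}, a relation $\sum\bar\pi(q_\mu)v_\mu=0$ implies $\sum\bar b_1(q_\mu)v_\mu\in V_1$. So $\bar\pi(q)v\mapsto\bar b_1(q)v$ defines a linear map $V_2\to V/V_1$. Lift it and extend it to $c\in\mathrm{End}\,V$. Using \eqref{iso} once more,
\begin{equation}
(\bar b_1-c\bar\pi)V\subset V_1,\qquad (b_1-\pi c)V_2=0.\label{c}
\end{equation}

\emph{Step 2: an extra index.} As usual \cite{Nij}, consistency supplies the auxiliary problem. Given a solution, Darboux's theorem provides functions $u_{i0}=\bar u_{0i}$ and $u_{00}$ of $x_1,\dots,x_n$ such that \eqref{NF} also holds when $i$, $j$ or both are $0$.

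The connection $a_{0k}+D$ has the central curvature $R$. By the Bianchi identity, the two-form $e^{-\tau D}R$ is closed, where $\tau=\sum x_m$ and $D$ acts as the derivation. The Poincar\'e lemma gives central $\nu_k$ with $\nabla_l\nu_k-\nabla_k\nu_l=-R$. Put
\begin{gather*}
\hat u_{ij}=u_{ij}+c,\qquad \hat a_{ik}=a_{ik}+D+\nu_k,\\
\hat b_{ik}=b_{ik}-\pi_{ik}c-c^2-[D+\nu_k,c],\qquad \check b_{jk}=\bar b_{jk}-c\bar\pi_{jk}.
\end{gather*}
For each $i\ge0$ the connection $\hat a_{ik}$, $k\ne i$, is flat. So there is an invertible $g_i$ with $\partial_kg_i=\hat a_{ik}g_i$, equal to $1$ at the base point. The system becomes
\begin{equation}
\partial_k\hat u_{ij}=\hat u_{ik}\hat u_{kj}+\hat a_{ik}\hat u_{ij}-\hat u_{ij}\hat a_{jk}+\hat b_{ik}+\check b_{jk}.\label{hat}
\end{equation}

\emph{Step 3: invariant subspaces.} Put $\hat\pi_{ik}=\hat u_{ik}+\hat a_{ik}$ and $\check\pi_{jk}=\hat u_{kj}-\hat a_{jk}$. We claim:
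\begin{itemize}
\item[(a)] $\hat\pi_{ik}$ preserves $V_1$, and its restriction to $V_1$ does not depend on $u_{ik}$;
\item[(b)] $\check\pi_{jk}$ preserves $V_2$, and its action on $V/V_2$ does not depend on $u_{jk}$;
\item[(c)] $\hat b_{ik}$ on $V_2$ does not depend on $u_{ik}$, and $\check b_{jk}$ modulo $V_1$ does not depend on $u_{jk}$;
\item[(d)] $(\hat b_{ik}+\check b_{jk})V_2\subset V_1$.
\end{itemize}
We have $\hat\pi_{ik}=\pi_{ik}+c+D+\nu_k$ and $\check\pi_{jk}=\bar\pi_{jk}+c-D-\nu_k$, and central elements preserve $V_1$ and $V_2$. For $v\in V_1$, \eqref{c} and \eqref{inI} give $\pi(c+D)v=(b_1-[D,\pi])v=0$. This proves (a). For any $v$ they give
\[
(c-D)\bar\pi v\in(\bar b_1-[D,\bar\pi])v-\bar\pi Dv+V_1\subset V_2 .
\]
This proves (b). Claim (c) is \eqref{c}.

For (d), first omit $\nu$. The expansion that led to \eqref{cross} applies equally to \eqref{hat} and gives
\[
[R,c]+\big\{\partial_l\hat b_{ik}+\hat a_{ik}\hat b_{il}+\hat u_{ik}\hat b_{kl}+\hat\pi_{ik}\check b_{jl}+\hat b_{il}\check\pi_{jk}-(k\leftrightarrow l)\big\}+(\text{terms without the index }i)=0.
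\]
Apply this to $v\in V_2$. By (b) and (c), the part depending on $p=u_{ik}$ is $\pi(p)(\hat b_{il}+\check b_{jl})v$, so this expression vanishes. Thus (d) holds without $\nu$. The omitted term also maps $V_2$ into $V_1$, since
\[
\pi(p)[\nu_k,c]\bar\pi(q)=[\nu_k,b_1(p)\bar\pi(q)]=0 .
\]

\emph{Step 4: the transformation.} Choose complements $C_1$ of $V_1$ and $C_2$ of $V_2$. Near the base point let $F$ be the projector onto $g_0C_2$ along $V_2$, and $\check F$ the projector onto $V_1$ along $g_0C_1$. Then
\[
F\check F=0,\qquad \partial_kF=(1-F)\hat a_{0k}F,\qquad \partial_k\check F=-\check F\hat a_{0k}(1-\check F).
\]
Define
\[
W_{ij}=\hat u_{ij}-\hat u_{i0}F-\check F\hat u_{0j}+\check F\hat u_{00}F .
\]
These relations and \eqref{hat} give
\begin{align*}
\partial_kW_{ij}&-W_{ik}W_{kj}-\hat a_{ik}W_{ij}+W_{ij}\hat a_{jk}\\
&=(\hat\pi_{ik}-\check F\hat\pi_{0k})\check F\,(\hat u_{0j}-\hat u_{00}F)
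+(\hat u_{i0}-\check F\hat u_{00})\,F(\check\pi_{jk}-\check\pi_{0k}F)\\
&\quad+(\hat b_{ik}-\check F\hat b_{0k})(1-F)+(1-\check F)(\check b_{jk}-\check b_{0k}F).
\end{align*}
The first term on the right vanishes by (a), and the second by (b). By (c) the last two add up to $(1-\check F)(\hat b_{0k}+\check b_{0k})(1-F)$, which vanishes by (d).

Hence $\beta_{ij}=g_i^{-1}W_{ij}g_j$ solves \eqref{Dar}. This is \eqref{gauge}, with $h_i=\hat u_{i0}F$ and $\check h_j=\check F(\hat u_{0j}-\hat u_{00}F)$. \eop

Thus every consistent system inherits the linear problem of \eqref{Dar}, in the form $\partial_k\phi_i=W_{ik}\phi_k+\hat a_{ik}\phi_i$, $k\ne i$.

\subhead{C. Pure bangs and the Yang--Baxter equation.} The Lie algebra $A_-$ acts on $A\oplus A_+$ by $\kappa\cdot(\xi,m)=(\kappa\xi,[\kappa,m])$, and $D$ acts on each component.

\thm{3}{(a) A system \eqref{NF} with $b=0$ is consistent if and only if $rD=Dr$ and
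\begin{equation}
r(I,0)=0,\qquad [rY,rY']=r(rY\cdot Y'-rY'\cdot Y)\quad\text{for all }Y,Y'\in A\oplus A_+ .\label{YB}
\end{equation}

(b) If \eqref{NF} is consistent and $I=A$, a constant shift of the field makes $b=0$.

(c) Up to changes of the field variable fixing $0$, pure consistent bangs correspond one-to-one to isomorphism classes of pairs $(A,r)$, where $A$ is a finite-dimensional real unital associative algebra with involution and $r$ solves \eqref{YB}. The corresponding system is
\begin{equation}
\partial_ku_{ij}=u_{ik}u_{kj}+r(u_{ik},u_{ik}u_{ki})\,u_{ij}-u_{ij}\,r(u_{jk},u_{jk}u_{kj}).\label{pure}
\end{equation}
Locally, every solution is $u_{ij}=g_i\beta_{ij}\bar g_j$, where $\bar g_ig_i=1$ and $\beta_{ij}=\bar\beta_{ji}$ solves \eqref{Dar} in $A$. Every such $\beta$ occurs.}

\pf (a) For $b=0$ we have $S_i=T=0$, and $R_j=0$ when $u_{jk}=u_{jl}=0$. So \eqref{RST} is equivalent to $R_i=0$. From \eqref{NF},
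\[
\nabla_l(p\bar p)=p'\bar z\bar p+pz\bar p'+[a(p'),p\bar p],
\]
and the sum of the first two terms is symmetric in $k,l$. With $Y=(p,p\bar p)$ and $Y'=(p',p'\bar p')$ we get
\[
R_i=r\big(p'\pi(\bar z)-p\pi(z),0\big)+[rY,rY']-r(rY\cdot Y'-rY'\cdot Y)+(rD-Dr)(Y-Y').
\]
Set first $p'=z=0$, then $p'=0$, then $z=0$. This gives the three conditions, and they clearly suffice.

(b) Here $V_1=0$ and $V_2=V$, so \eqref{c} says $b_1=\pi c$ and $\bar b_1=c\bar\pi$. Since $1\in I$, we get $c\in A$ and $c=\bar c$. By claim (d) of part B, without $\nu$, we have $\hat b+\check b=0$ in \eqref{hat}. So $u+c$ obeys \eqref{NF} with $b=0$, once the constant term of $a(\,\cdot-c)$ is absorbed into $D$ as an inner derivation. The ideal $I$ is generated by the values of $d\pi$, so it is unchanged.

(c) Purity is preserved by changes of variable fixing $0$, and in Theorem 1 it means $b=0$, $D=0$. A change of variable $\Phi$ between two systems \eqref{pure} satisfies $d\Phi_w(\xi\eta)=d\Phi_p\xi\cdot d\Phi_q\eta$. So $\Phi$ is a linear algebra isomorphism. It commutes with the bar, and comparing the remaining terms shows that it intertwines the maps $r$.

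Given $u$, the connections $a_{ik}$ are flat and take values in $A_-$. So $\partial_kg_i=a_{ik}g_i$ has solutions with $\bar g_ig_i=1$, and $\beta_{ij}=\bar g_iu_{ij}g_j$ solves \eqref{Dar}. Given $\beta$, consider $\partial_kg_i=a(g_i\beta_{ik}\bar g_k)g_i$, $k\ne i$, on the group $\bar gg=1$. By virtue of these equations $g_i\beta_{ij}\bar g_j$ obeys \eqref{pure}. Their cross derivatives therefore differ by $R_ig_i=0$, and Darboux's theorem applies. \eop

The second condition in \eqref{YB} is Kupershmidt's operator form of the classical Yang--Baxter equation \cite{Kup}. For example, take $A=M_N(\R)\oplus M_N(\R)^{\rm op}$ with the exchange involution, and $u_{ij}=(v_{ij},v_{ji})$. Every linear map $\rho$ on matrices with $[\rho m,\rho m']=\rho([\rho m,m']+[m,\rho m'])$ gives the integrable system
\[
\partial_kv_{ij}=v_{ik}v_{kj}+\rho(v_{ik}v_{ki})\,v_{ij}-v_{ij}\,\rho(v_{jk}v_{kj}).
\]

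\subhead{D. One or two real components.} This case covers one complex field, and one real field with $u_{ij}$ and $u_{ji}$ independent. Purity is not assumed. Write $\R[e]=\R\oplus\R e$ with $e^2\in\{1,0,-1\}$. Its derivations are $De=\delta e$, where $\delta=0$ unless $e^2=0$.

\thm{4}{Up to changes of the field variable, shifts included, the consistent systems with $d\le2$ are exactly
\begin{align}
\partial_ku_{ij}&=u_{ik}u_{kj}+Du_{ij}, && u_{ij}=u_{ji}\in\R\ \text{or}\ \R[e],\label{L1}\\
\partial_ku_{ij}&=u_{ik}u_{kj}+\gamma e(u_{ik}u_{ki}-u_{jk}u_{kj})u_{ij}+Du_{ij}, && u_{ij}\in\R[e],\ \bar e=-e,\ \gamma\delta=0,\label{L2}\\
\partial_kv_{ij}&=v_{ik}v_{kj}+(v_{ki}-v_{kj})v_{ij}, && v_{ij}\in\R,\label{L3}\\
\partial_kv_{ij}&=(v_{ik}-v_{ij})(v_{kj}-v_{ki})+\lambda, && v_{ij}\in\R,\label{L4}
\end{align}
with real constants $\gamma,\delta,\lambda$.}

\pf The algebra is $\R$, or $\R[e]$ with $\bar e=\pm e$. If the involution is trivial, then $a=0$ and $I=A$, and Theorem 3 gives \eqref{L1}.

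Let $\bar e=-e$ and $I=A$. By Theorem 3 we may take $b=0$, and then $r(A,0)=0$. So $a(p)=\gamma e\,p\bar p$. The second condition in \eqref{YB} holds, and $rD=Dr$ means $\gamma\delta=0$. This is \eqref{L2}.

Let $\bar e=-e$ and $I\ne A$. Then $\epsilon\in1+\R e$ is not invertible, so $e^2=1$. Thus $A=\R\oplus\R$, $u_{ij}=(v_{ij},v_{ji})$ and $D=0$. After exchanging the factors if necessary, $I=\R\oplus0$, which forces $a_{ik}=(v_{ki},-v_{ki})$. By \eqref{iso} the second component of $b$ is constant. Adding a constant in $A_-$ to $b$ does not change \eqref{NF}, so we may take $b=(\Lambda,0)$. The system is
\[
\partial_kv_{ij}=v_{ik}v_{kj}+(v_{ki}-v_{kj})v_{ij}+\Lambda_{ik},\qquad
\Lambda_{ik}=\lambda_0+\lambda_1v_{ik}+\lambda_2v_{ki}+\mu v_{ik}v_{ki}.
\]
Here $T=0$, and $R_i=(\Lambda_{kl}-\Lambda_{lk})(1,-1)$ is central and independent of $i$. So \eqref{RST} reduces to $S_i=0$, that is,
\[
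\lambda_1(v_{il}v_{lk}+v_{li}v_{ik}-v_{lk}v_{ik}+\Lambda_{il})+\lambda_2\Lambda_{kl}+(\mu+1)(v_{ki}\Lambda_{il}+v_{ik}\Lambda_{kl})-(k\leftrightarrow l)=0.
\]
The coefficients of $v_{ki}v_{il}v_{li}$, $v_{ik}v_{lk}$, $v_{kl}$ and $v_{ik}$ give
\[
\mu(\mu+1)=0,\quad \lambda_1=(\mu+1)\lambda_2,\quad \lambda_2(\lambda_1-\lambda_2)=0,\quad \lambda_1^2=(\mu+1)\lambda_0 .
\]
If $\mu=0$, then $\lambda_2=\lambda_1$ and $\lambda_0=\lambda_1^2$, and $v+\lambda_1$ obeys \eqref{L3}. If $\mu=-1$, then $\lambda_1=\lambda_2=0$, which is \eqref{L4}. For \eqref{L3} and \eqref{L4} the left side of the condition vanishes term by term. \eop

Gauge forms such as \eqref{L3} are well known \cite{Darboux,BK}, and the cubic term of \eqref{L2} comes from a gauge of Kundu's type \cite{Kundu}. What is new is that the list is complete.

The equations of \cite{Lou} now follow from \eqref{Dar} by known steps. For $d=1$, let the fields depend on $x=x_1-x_2$ and $t=x_3$. Then
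\[
u_{13}=\cos(\vartheta/2),\qquad u_{23}=\sin(\vartheta/2),\qquad u_{12}=\vartheta_x/2
\]
gives $\vartheta_{xt}=\sin\vartheta$. Moreover, \eqref{Dar} consists of the first flows of the multicomponent KP hierarchy. Its next flows are the KP and Davey--Stewartson equations, which reduce to KdV and NLS \cite{KvL,Nij}.

\subhead{E. Multi-place systems for every finite group.} Let $\Gamma$ be a group of order $n\ge3$ with identity $1$. Label the coordinates by $\Gamma$, and put $(gx)_m=x_{g^{-1}m}$. We correlate the fragments at different places by
\begin{equation}
u_{gi,gj}(x)=u_{ij}(g^{-1}x),\qquad g\in\Gamma.\label{place}
\end{equation}
With $\psi_h=u_{1h}$, $h\ne1$, the system becomes
\begin{equation}
\partial_k\psi_h(x)=G\big(\psi_h(x);\psi_k(x),\psi_{k^{-1}h}(k^{-1}x)\big),\qquad \psi_{h^{-1}}(x)=\bar\psi_h(hx),\label{nonloc}
\end{equation}
for $k\ne1,h$. It couples all $n$ places $k^{-1}x$.

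\thm{5}{For every such $\Gamma$ and every consistent $G$, smooth data for the $\psi_h$ on the planes $(x_1,x_h)$ that obey the second relation in \eqref{nonloc} determine a unique solution near $x=0$. Theorem 2 applies to it.

For \eqref{L2} with $e=\ii$ there are bounded smooth solutions on all of $\R^n$. Let $\varrho$ be a unitary representation of $\Gamma$ on $\mathbb C^N$, let $f:\R\to\mathbb C^N$ be a Schwartz function, and put $f_m=\varrho(m)f(x_m)$. Then a solution is
\[
u_{ij}=e^{\ii\gamma(\beta_{ii}-\beta_{jj})}\beta_{ij},\qquad
\beta_{ij}=-f_i^\dagger\Omega^{-1}f_j,\qquad
\Omega=1+\sum_{m\in\Gamma}\int_{-\infty}^{x_m}f_mf_m^\dagger\,dx_m .
\]}

\pf Permuting indices and coordinates together maps solutions of \eqref{sys} to solutions. The data extend by \eqref{place} to invariant data on all coordinate planes. By uniqueness in Darboux's theorem, the solution is invariant.

The formula for $\beta$ is the classical lump solution \cite{Lump}. Since $\partial_k\Omega^{-1}=-\Omega^{-1}f_kf_k^\dagger\Omega^{-1}$, we have $\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$ for $k\ne i,j$, also when $i=j$. As $\beta_{ji}=\bar\beta_{ij}$, this gives \eqref{L2}. The identity $\Omega(g^{-1}x)=\varrho(g)^{-1}\Omega(x)\varrho(g)$ gives \eqref{place}. Finally $\Omega\ge1$, so $u$ is smooth and $|u_{ij}|\le|f(x_i)||f(x_j)|$. \eop

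For the cyclic group of order three we obtain one equation for one unconstrained complex field $\psi=\psi(x,y,z)$:
\[
\psi_z=\bar\psi(y,z,x)\,\bar\psi(z,x,y)+\ii\gamma\big(|\psi(z,x,y)|^2-|\psi(y,z,x)|^2\big)\psi .
\]
With $x+y+z$ as time, it is an evolution equation in a plane, and its three places differ by rotations through $2\pi/3$.

The same reduction works for any group of permutations of the indices. Taking all six permutations of three indices in \eqref{L2} with $e^2=1$, we get an equation for one real field whose places form an orbit of the non-abelian group $S_3$:
\[
v_z=v(x,z,y)\,v(z,y,x)+\gamma\big[v(x,z,y)\,v(z,x,y)-v(y,z,x)\,v(z,y,x)\big]v .
\]

\head{4. Summary and discussions.} Once the third step of the CCB is the equality of cross derivatives, the nonlinearity is no longer a free function. Only finitely many constants remain (Theorem 1), and every resulting system is mapped to the Darboux system (Theorem 2). The constants are described by the Yang--Baxter equation for pure bangs (Theorem 3), and are found explicitly for $d\le2$ (Theorem 4). The correlation extends from reflections to arbitrary finite groups (Theorem 5).

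The classification is local in the field variable and does not cover degenerate couplings. For non-pure systems with $d\ge3$ and $I\neq A$, the constants are characterized by \eqref{RST}, but we have not listed the solutions. For $n\ge4$ the multi-place systems are compatible overdetermined systems in $n$ variables, whereas the last two equations above are single determined equations.

\end{document}
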